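# A posteriori error estimates for a three-field Biot's consolidation model with arbitrary jumps in all material coefficients

Claude

*Autonomous unpublished manuscript*

**Abstract.** We construct an a posteriori error estimator for the three-field Biot model in which both Lamé coefficients, the Biot–Willis coefficient, the storage and the permeability are arbitrary piecewise constants. Up to data terms it bounds the space-time error from above and below, with constants that depend only on the dimension, the polynomial degree and the shape regularity. It consists of local terms and the response of a sparse network of rigid blocks and pores, whose conductances are given in closed form. The result also covers mixed methods for the heat equation with arbitrary jumps in capacity and conductivity.

*Keywords:* Biot's consolidation model, a posteriori error estimates, high contrast, reliability, efficiency, heat equation.

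## 1. Introduction

Biot's consolidation model (Terzaghi, 1943; Biot, 1941) couples the deformation of a porous solid to the flow of the fluid that fills it. It is applied to media such as layered rock and biological tissue, where permeability, storage and stiffness may all change by orders of magnitude across an interface. This paper is about error control whose quality does not depend on such changes.

The three-field formulation approximates the displacement, the pressure and the Darcy flux; see Phillips & Wheeler (2007). Stability estimates that are uniform in the size of the parameters can be found in Lee *et al.* (2017), Hong & Kraus (2018) and Kreuzer & Zanotti (2024). They do not provide error control that is uniform in the spatial contrast of all coefficients.

A posteriori upper bounds for Biot's model were derived by Ern & Meunier (2009), Riedlbeck *et al.* (2017) and Ahmed *et al.* (2019). Khan & Silvester (2021) treat a stationary problem robustly in the parameters. The work closest to ours is Li & Zikatanov (2022), who proved upper and lower bounds for the space-time error of the fully discrete three-field method. Their constants depend on the coefficients, on the domain and on the ratio of mesh sizes in consecutive time steps.

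Coefficient jumps are an obstacle already for scalar diffusion. The estimators of Bernardi & Verfürth (2000), Petzoldt (2002) and, for mixed methods, Ainsworth (2007) are robust if the coefficient is quasi-monotone in the sense of Dryja *et al.* (1996). This fails when two good conductors touch at a corner or along an edge. Vohralík (2011) avoids the assumption by changing the error norm, and Cai *et al.* (2017) address it for discontinuous elements. Li (2026) showed that for conforming approximations no locally computable estimator is both reliable and efficient uniformly in the contrast. We therefore allow the estimator a global component.

Our main result, Theorems 5.1 and 6.1, is a two-sided estimate for Biot's model with no condition on the size or arrangement of the five coefficients. The constants are also independent of the domain, the boundary partition, the final time, the time steps and the mesh changes. The global component is a sparse system with one rigid motion and two constants per element. We know of no published estimate of this kind for poroelasticity, or for the two problems it contains: elasticity with arbitrary Lamé coefficients, and the heat equation with arbitrary capacity and conductivity.

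The second main result, Theorem 3.1, is the tool behind it. It gives an explicit formula, exact up to uniform constants, for the distance of a piecewise polynomial from $H^1$ in a norm with two arbitrary weights. Besides face jumps, the formula contains jumps between elements that meet only in codimension two. Their weights combine a geometric mean with a logarithm that comes from storage. A further difficulty is that in a heterogeneous solid the natural norm of the pressure is itself nonlocal. Section 4 shows how to compute it.

Several ideas are borrowed. The geometric-mean conductance of a checkerboard corner appears in Keller (1987). Network models of high-contrast media were analysed by Borcea & Papanicolaou (1998), and coarse spaces with one unknown per conducting component by Galvis & Efendiev (2010). We use boundary-layer cut-offs as in Verfürth (1998) and a local postprocessing like that of Stenberg (1991). The error norm and the reduction to three residuals are adapted from Li & Zikatanov (2022). Viewing an estimator as a preconditioner for the continuous problem follows Li & Zikatanov (2021).

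Section 2 introduces the model and proves an energy estimate. Section 3 defines the conductances and proves the distance formula. In Section 4 we estimate the three residuals. Sections 5 and 6 contain the upper and the lower bound and their consequences. Section 7 concludes.

## 2. Preliminaries and energy estimates

Let $\Omega\subset\mathbb R^d$, $d\ge2$, be a bounded connected Lipschitz polyhedron. In $\Omega\times(0,T)$ we consider
$$
\begin{aligned}
-\operatorname{div}\big(2\mu\varepsilon(\mathbf u)+(\lambda\operatorname{div}\mathbf u-\alpha p)I\big)&=\mathbf f,\\
\partial_t(\beta p+\alpha\operatorname{div}\mathbf u)+\operatorname{div}\mathbf w&=g,\\
k^{-1}\mathbf w+\nabla p&=0,
\end{aligned}\tag{2.1}
$$
where $\varepsilon$ is the symmetric gradient. The coefficients $\mu,\lambda,k>0$ and $\alpha,\beta\ge0$ are constant on each cell of a polyhedral partition of $\Omega$. The solid is clamped on $\Gamma_u\subset\partial\Omega$, which has positive measure, and is free of traction elsewhere. We impose $p=0$ on $\Gamma_p\subset\partial\Omega$ and $\mathbf w\cdot\mathbf n=0$ elsewhere.

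Let $(\cdot,\cdot)$ and $\|\cdot\|$ be the $L^2(\Omega)$ product and norm, and let $H^1_\Gamma$ consist of the $H^1(\Omega)$ functions vanishing on $\Gamma$. Set $V=[H^1_{\Gamma_u}]^d$, $Q=L^2(\Omega)$ and
$$
W=\{\mathbf z\in H(\operatorname{div},\Omega):(\mathbf z,\nabla q)+(\operatorname{div}\mathbf z,q)=0\ \text{ for all }q\in H^1_{\Gamma_p}\}.
$$
The bilinear forms are
$$
a(\mathbf u,\mathbf v)=(2\mu\varepsilon(\mathbf u),\varepsilon(\mathbf v))+(\lambda\operatorname{div}\mathbf u,\operatorname{div}\mathbf v),\qquad b(\mathbf v,q)=(\alpha q,\operatorname{div}\mathbf v),\qquad e(\mathbf w,\mathbf z)=(k^{-1}\mathbf w,\mathbf z).
$$
We write $\|\cdot\|_a$ and $\|\cdot\|_e$ for the induced norms and equip $V$ with $\|\cdot\|_a$. A solution is a triple $\mathbf u\in H^1(0,T;V)$, $p\in H^1(0,T;Q)$, $\mathbf w\in L^2(0,T;W)$ with
$$
\begin{aligned}
a(\mathbf u,\mathbf v)-b(\mathbf v,p)&=\langle\mathbf f,\mathbf v\rangle,&&\mathbf v\in V,\\
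(\beta\partial_tp,q)+b(\partial_t\mathbf u,q)+(\operatorname{div}\mathbf w,q)&=(g,q),&&q\in Q,\\
e(\mathbf w,\mathbf z)-(p,\operatorname{div}\mathbf z)&=0,&&\mathbf z\in W.
\end{aligned}\tag{2.2}
$$

For $q\in Q$ define $Uq\in V$ by $a(Uq,\mathbf v)=b(\mathbf v,q)$ for all $\mathbf v\in V$. The energy stored by a pressure $q$ is measured by
$$
(p,q)_Q=(\beta p,q)+a(Up,Uq),\qquad\|q\|_Q^2=(q,q)_Q.
$$
We assume that $\|\cdot\|_Q$ is equivalent to the $L^2$ norm, as it is when $\beta>0$. The constants of this equivalence never enter our estimates.

Eliminating $\mathbf u$ and $\mathbf w$ leaves a symmetric parabolic equation for $p$ in the product $(\cdot,\cdot)_Q$. Hence (2.2) has a unique solution for $\mathbf f\in H^1(0,T;V')$, $g\in L^2(0,T;Q)$ and given $p(0)\in H^1_{\Gamma_p}$. Rougher data are treated in Remark 6.3.

We set
$$
\|y\|_{Q'}=\sup_{q}\frac{(y,q)}{\|q\|_Q},\qquad\|\mathbf z\|_W^2=T^{-1}\|\mathbf z\|_e^2+\|\operatorname{div}\mathbf z\|_{Q'}^2,
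$$
and embed $[L^2(\Omega)]^d$ in $W'$ by means of $e$. The third equation of (2.2) then gives $\mathbf w\in H^1(0,T;W')$. For a triple $E=(E_u,E_p,E_w)$ we use, at each time,
$$
\begin{aligned}
|\!|\!|E|\!|\!|^2&=T^{-1}\|E_u\|_a^2+T^{-1}\|E_p\|_Q^2+\|E_w\|_e^2,\\
\|E\|_X^2&=\|\partial_tE_u\|_a^2+\|\partial_tE_p\|_Q^2+\|E_w\|_W^2+\|\partial_tE_w\|_{W'}^2 .
\end{aligned}
$$
For fixed coefficients with $\beta>0$, the quantity $\sup_t|\!|\!|E|\!|\!|^2+\int_0^T\|E\|_X^2$ is equivalent to the error measure of Li & Zikatanov (2022).

**Lemma 2.1.** *Let $E_u\in H^1(0,T;V)$, $E_p\in H^1(0,T;Q)$ and $E_w\in L^2(0,T;W)\cap H^1(0,T;W')$. Define*
$$
\begin{aligned}
F_1(\mathbf v)&=a(\partial_tE_u,\mathbf v)-b(\mathbf v,\partial_tE_p),\\
F_2&=\beta\partial_tE_p+\alpha\operatorname{div}\partial_tE_u+\operatorname{div}E_w,\\
F_3(\mathbf z)&=\langle\partial_tE_w,\mathbf z\rangle-(\partial_tE_p,\operatorname{div}\mathbf z),
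\end{aligned}
$$
*and $\mathcal F^2=\|F_1\|_{V'}^2+\|F_2\|_{Q'}^2+\|F_3\|_{W'}^2$. There is an absolute constant $C$ such that $\mathcal F\le C\|E\|_X$ almost everywhere and, for $0<t\le T$,*
$$
\sup_{s\le t}|\!|\!|E(s)|\!|\!|^2+\int_0^t\|E\|_X^2\le C\Big(|\!|\!|E(0)|\!|\!|^2+\int_0^t\mathcal F^2\Big).\tag{2.3}
$$

*Proof.* The first claim follows from $|b(\mathbf v,q)|\le\|\mathbf v\|_a\|q\|_Q$ and $|(\beta p,q)|\le\|p\|_Q\|q\|_Q$.

For the second, put $P=\partial_tE_p$. Since $b(\partial_tE_u,q)=a(\partial_tE_u,Uq)=a(UP,Uq)+F_1(Uq)$, we have
$$
(P,q)_Q+(\operatorname{div}E_w,q)=(F_2,q)-F_1(Uq).
$$
The right side is at most $2\mathcal F\|q\|_Q$ in modulus. Therefore
$$
\|E_w\|_W\le T^{-1/2}\|E_w\|_e+\|P\|_Q+2\mathcal F.
$$
Take $q=P$, add $F_3(E_w)$ and apply Young's inequality. This gives
$$
\frac{d}{dt}\|E_w\|_e^2+\|P\|_Q^2\le T^{-1}\|E_w\|_e^2+C\mathcal F^2 .
$$
By Gronwall's lemma, $\sup\|E_w\|_e^2$ and $\int\|P\|_Q^2$ are bounded by the right side of (2.3), and hence so is $\int\|E_w\|_W^2$. Both $\|\partial_tE_u\|_a$ and $\|\partial_tE_w\|_{W'}$ are at most $\|P\|_Q+\mathcal F$. The bounds for $E_u(s)$ and $E_p(s)$ follow by integration in time. ∎

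It remains to compute the norms of $V'$, $Q'$ and $W'$ up to constants that do not depend on the coefficients.

## 3. Conductances of faces and ridges

Let $\mathcal T$ be a conforming shape-regular simplicial triangulation of $\Omega$, and let $h_K$, $h_F$ be the diameters of an element and a face. Let $\mathcal P_\ell(\mathcal T)$, $\ell\ge1$, denote the discontinuous piecewise polynomials of degree at most $\ell$, and $\mathcal P_0(\mathcal T)$ the piecewise constants. From now on $A\lesssim B$ means $A\le CB$ with $C$ depending only on $d$, $\ell$ and the shape regularity. We write $A\simeq B$ if both directions hold.

Fix a union $\Gamma$ of boundary faces and arbitrary numbers $A_K>0$, $\kappa_K\ge1$. Put $s_K=A_K\kappa_K$. For piecewise $H^1$ functions $w$ let
$$
N(w)^2=\sum_{K\in\mathcal T}A_K\big(\|\nabla w\|_K^2+\kappa_K^2h_K^{-2}\|w\|_K^2\big).
$$
We add a fictitious element $0$, the *ground*. It is the neighbour across every face in $\Gamma$, all functions vanish on it, and $s_0=\infty$.

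A *ridge* $\sigma$ is a subsimplex of dimension $d-2$. Let $\mathcal T_\sigma$ be the set of elements containing $\sigma$. Linked through their faces that contain $\sigma$, they form a cycle or a path. A *chain* is a sequence of distinct members of $\mathcal T_\sigma\cup\{0\}$ in which consecutive members are neighbours across such a face. The ground may occur only as an end of a chain.

For distinct $K,K'\in\mathcal T_\sigma\cup\{0\}$ let
$$
B_{KK'}=\max\ \min\{s_K,A_{K_1},\dots,A_{K_n},s_{K'}\},
$$
where the maximum is over the at most two chains $K,K_1,\dots,K_n,K'$, $n\ge0$. For $0<B\le s_K$ put
$$
H_K(B)=\log\frac{s_K}{\max(A_K,B)}+\Big(\frac{\max(A_K,B)}{B}\Big)^{1/2}\ \ge 1,\qquad H_0=\infty .
$$
The *conductance* between $K$ and $K'$ at $\sigma$ is
$$
\gamma^\sigma_{KK'}=B_{KK'}\min\{H_K(B_{KK'}),\,H_{K'}(B_{KK'})\},\tag{3.1}
$$
and it is zero if no chain joins them. For $\pi\in\mathcal P_\ell(\mathcal T)$ define
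$$
J(\pi)=\sum_{F}\frac{\min(s_K,s_{K'})}{h_F}\|\pi_K-\pi_{K'}\|_F^2+\sum_\sigma\sum_{K,K'}\gamma^\sigma_{KK'}\|\pi_K-\pi_{K'}\|_\sigma^2 .\tag{3.2}
$$
The first sum runs over the interior faces and those in $\Gamma$, with $K,K'$ the neighbours of $F$. For $d=2$, $\|\cdot\|_\sigma$ is the modulus of a point value.

**Theorem 3.1.** *For all $\pi\in\mathcal P_\ell(\mathcal T)$,*
$$
J(\pi)\simeq\min_{v\in H^1_\Gamma}N(v-\pi)^2 .
$$

**Remark 3.2.** If $K$ and $K'$ share a face, then $\gamma^\sigma_{KK'}=\min(s_K,s_{K'})$. If $B=B_{KK'}\le\min(A_K,A_{K'})$, then
$$
\gamma^\sigma_{KK'}=\min_{L\in\{K,K'\}}\big((A_LB)^{1/2}+B\log\kappa_L\big).
$$
The first term is the geometric mean known from checkerboards. The second arises because the zero-order term holds the value in $L$ fixed at all distances from $\sigma$ above $h_L/\kappa_L$.

We begin with a planar problem. Fix $\sigma$ and denote the members of $\mathcal T_\sigma$ by $i,j,l$. Their number is bounded in terms of the shape regularity. To each we attach a copy of
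$$
\Delta=\{x\in\mathbb R^2:x_1,x_2\ge0,\ r:=x_1+x_2\le1\},
$$
whose sides $x_1=0$ and $x_2=0$ represent its two faces containing $\sigma$. A family $(v_i)$ in $H^1(\Delta)$ is *admissible* if its traces, as functions of $r$, agree on sides representing the same face and vanish on sides representing faces in $\Gamma$. Put
$$
\mathcal N_i(w)^2=A_i\int_\Delta\big(|\nabla w_i|^2+\kappa_i^2w_i^2\big)\,dx,\qquad\mathcal N(w)^2=\sum_i\mathcal N_i(w)^2 .
$$

**Lemma 3.3.** *For real numbers $\xi_i$, with $\xi_0=0$,*
$$
\mathcal G(\xi):=\sum_{i,j\in\mathcal T_\sigma\cup\{0\}}\gamma^\sigma_{ij}(\xi_i-\xi_j)^2\simeq\min\{\mathcal N(w)^2:\xi+w\text{ is admissible}\}.
$$

*Proof.* In the coordinates $\rho=-\log r\in(0,\infty)$ and $\theta=x_2/r\in(0,1)$,
$$
\mathcal N_i(w)^2\simeq A_i\iint\big(|\partial_\rho w_i|^2+|\partial_\theta w_i|^2+\kappa_i^2r^2w_i^2\big)\,d\theta\,d\rho .
$$

*Step 1: lower bound for $\mathcal N$.* Let $\varphi_i(\rho)$ be the trace of $w_i$ on either side. We claim that
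$$
B\int_0^{H_i(B)}\varphi_i^2\,d\rho\lesssim\mathcal N_i(w)^2\qquad\text{for }0<B\le s_i.\tag{3.3}
$$
Drop the index $i$, and put $A'=\max(A,B)$ and $L=\log(s/A')\ge0$. For every $M\ge1$,
$$
\varphi^2\lesssim M\int_0^1w^2\,d\theta+M^{-1}\int_0^1|\partial_\theta w|^2\,d\theta.\tag{3.4}
$$
For $\rho\le L+1$ choose $M=\max(1,\kappa r)$. Then $A'/(3A)\le M\le3\kappa r$. Multiplying (3.4) by $AM$ and integrating gives $A'\int_0^{L+1}\varphi^2\lesssim\mathcal N_i^2$. This proves (3.3) if $B\ge A$.

If $B<A$, then $L=\log\kappa$ and $H(B)=L+m$ with $m=(A/B)^{1/2}>1$. For almost every $\theta$,
$$
\int_L^{L+m}w^2\,d\rho\lesssim m\int_L^{L+1}w^2\,d\rho+m^2\int_L^{L+m}|\partial_\rho w|^2\,d\rho .
$$
Since $\kappa r\ge1/3$ on $(L,L+1)$, the integral of the right side over $\theta$ is $\lesssim m^2\mathcal N_i^2/A=\mathcal N_i^2/B$. Now (3.4) with $M=1$ completes the proof of (3.3).

Let $\xi+w$ be admissible, and take a chain from $i$ to $j$ that realizes $B=B_{ij}$. Let $\varphi_i,\varphi_j$ be the traces on the sides where the chain leaves $i$ and enters $j$, with $\varphi_0=0$. For almost every $\rho$,
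$$
|\xi_i-\xi_j|\le|\varphi_i|+|\varphi_j|+\sum_l\int_0^1|\partial_\theta w_l|\,d\theta,
$$
where $l$ runs over the interior members of the chain, so that $A_l\ge B$. Square, multiply by $B$, and integrate over $0<\rho<\min\{H_i(B),H_j(B)\}$. By (3.3) we obtain $\gamma^\sigma_{ij}(\xi_i-\xi_j)^2\lesssim\mathcal N(w)^2$.

*Step 2: upper bound when $\xi$ takes the values $0$ and $1$.* Let $\gamma$ be the largest $\gamma^\sigma_{ij}$ with $\xi_i\neq\xi_j$. If $\gamma=0$, then $w=0$ will do. Otherwise divide all $A_i$ by $\gamma$, keeping $\kappa_i$ fixed. Both sides of the assertion scale in the same way, so we may assume $\gamma=1$. We must find $w$ with $\xi+w$ admissible and $\mathcal N(w)\lesssim1$.

Call $i$ *strong* if $s_i>1$, and in that case put $D_i=1+A_i+\log s_i$. The ground is strong, with $D_0=\infty$. We claim:

> (∗) If $i,j$ are strong and $\xi_i\ne\xi_j$, every chain from $i$ to $j$ has an interior member $l$ with $A_l\le4/\min(D_i,D_j)$.

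Indeed, $B=B_{ij}\le\gamma^\sigma_{ij}\le1<\min(s_i,s_j)$, so every such chain has an interior member with $A_l\le B$. For one of the two ends, say $i\neq0$, we have $BH_i(B)\le1$. With $A'=\max(A_i,B)$ this gives $BA'\le1$ and $B\log(s_i/A')\le1$. Hence $B\log s_i\le1+BA'\le2$ and $BD_i\le4$, which proves (∗).

Let $\delta_1<\dots<\delta_n$ be the distinct finite values of the $D_i$. For $\nu\le n$, call $i$ *$\nu$-fixed* if it is strong and $D_i\ge\delta_\nu$. Removing the $\nu$-fixed elements from $\mathcal T_\sigma$ leaves arcs, each of which borders on a $\nu$-fixed element. We define an admissible family $v^\nu$ of functions of $\theta$ alone, with values in $[0,1]$:

- On a $\nu$-fixed element $i$, set $v^\nu=\xi_i$. By (∗), $\nu$-fixed neighbours, including the ground, have equal values.
- If an arc joins two $\nu$-fixed members with different values, (∗) provides an element $l$ in it with $A_l\le4/\delta_\nu$. Let $v^\nu$ be affine in $\theta$ on $l$ and constant on either side of $l$.
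- On every other arc, let $v^\nu$ be the value of the adjacent $\nu$-fixed members.

Here admissibility refers only to the matching of traces. Let $\chi$ equal $1$ on $[0,1]$, vanish on $[2,\infty)$ and be affine in between. Put $\chi_\nu(\rho)=\chi(\rho/\delta_\nu)$, $\chi_0=0$, $v^{n+1}=0$, and
$$
v=\sum_{\nu=1}^n\chi_\nu\,(v^\nu-v^{\nu+1})=\sum_{\nu=1}^n(\chi_\nu-\chi_{\nu-1})\,v^\nu .
$$
For $n=0$ this means $v=0$. The family $v$ vanishes near $r=0$, is admissible, and satisfies $0\le v\le1$.

In the second representation the coefficient of $v^\nu$ vanishes for $\rho\ge2\delta_\nu$. Hence $\sum_iA_i\iint|\partial_\theta v_i|^2\lesssim1$. In the first, $v^\nu-v^{\nu+1}$ is nonzero on $i$ only if $s_i\le1$ or $D_i\le\delta_\nu$. In both cases $A_i\le\delta_\nu$. Since $\int|\chi_\nu'|^2=1/\delta_\nu$, also $\sum_iA_i\iint|\partial_\rho v_i|^2\lesssim1$.

On a strong element $i$ we have $v_i=\xi_i$ for $\rho\le D_i$. So $v_i-\xi_i$ is supported in $r\le1/s_i$, and this holds trivially when $s_i\le1$. Set
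$$
w_i=(v_i-\xi_i)\,\big(1-\kappa_i\min(x_1,x_2)\big)_+ .
$$
The cut-off equals one on both sides, so $\xi+w$ is admissible. The support of $w_i$ has area at most $2/(\kappa_is_i)$. Therefore
$$
\mathcal N_i(w)^2\lesssim A_i\int_\Delta|\nabla v_i|^2+\frac{A_i\kappa_i^2}{\kappa_is_i}\lesssim1 .
$$

*Step 3: upper bound for general $\xi$.* Order the distinct values of $\xi$, including $\xi_0=0$. Each gap between consecutive values splits the indices in two. Let $S$ be the part that does not contain the ground and $\delta_S$ the length of the gap. Then $\xi=\sum_S\pm\delta_S1_S$, with a bounded number of terms. Moreover $\delta_S\le|\xi_i-\xi_j|$ for $i\in S$, $j\notin S$, so $\delta_S^2\,\mathcal G(1_S)\le\mathcal G(\xi)$. Adding the functions from Step 2 with the coefficients $\pm\delta_S$ completes the proof. ∎

*Proof of Theorem 3.1.* Fix a ridge $\sigma$. Let $N_\sigma$ be the restriction of $N$ to $\mathcal T_\sigma$. Let $J_\sigma^{\rm f}$ collect the terms of (3.2) for the faces containing $\sigma$, and $J_\sigma^{\rm r}$ the terms for $\sigma$ itself. Call a function on $\mathcal T_\sigma$ admissible if it has no jumps across the faces containing $\sigma$ and vanishes on those in $\Gamma$.

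On $K\in\mathcal T_\sigma$ use affine coordinates $(y,x)$. Here $y$ consists of the barycentric coordinates of $d-2$ fixed vertices of $\sigma$, and $x$ of those of the two vertices of $K$ outside $\sigma$. Let $Y$ be the unit simplex in $\mathbb R^{d-2}$, a point if $d=2$. Then
$$
\sigma=Y\times\{0\},\qquad\tfrac12Y\times\tfrac12\Delta\subset K\subset Y\times\Delta .
$$
On a face containing $\sigma$, both neighbours have the same $y$ and $r$. Up to constants, $N_\sigma^2$, $J_\sigma^{\rm f}$ and $J_\sigma^{\rm r}$ equal $h_K^{d-2}$ times the same expressions computed in these coordinates with $h=1$. We drop this common factor. Split $\pi=\pi^0+\pi^1$ with $\pi^0_K(y)=\pi_K(y,0)$.

*Step 1: lifting $\pi^1$.* Across a face $F\supset\sigma$ the jump of $\pi^1$ has the form $r\,q(y,r)$. The coefficients of the polynomial $q$ are $\lesssim\|\pi_K-\pi_{K'}\|_F$. Let $K$ be the neighbour with the smaller $s_K$, and say $F=\{x_2=0\}$ there. The function
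$$
x_1\,q(y,x_1)\,(1-\kappa_Kx_2)_+\quad\text{on }K
$$
has trace $rq$ on $F$ and vanishes on $\{x_1=0\}$. Its squared $N_\sigma$-norm is $\lesssim s_K\|\pi_K-\pi_{K'}\|_F^2$. Summing these functions with the proper signs gives $w^1$ such that
$$
\pi^1+w^1\text{ is admissible},\qquad N_\sigma(w^1)^2\lesssim J^{\rm f}_\sigma.\tag{3.5}
$$

*Step 2: the bound $J(\pi)\lesssim N(v-\pi)^2$.* Let $v\in H^1_\Gamma$ and $w=v-\pi$. The multiplicative trace inequality gives
$$
s_Kh_K^{-1}\|w\|_{\partial K}^2\lesssim A_K\big(\|\nabla w\|_K^2+\kappa_K^2h_K^{-2}\|w\|_K^2\big).
$$
Hence $J_\sigma^{\rm f}\lesssim N_\sigma(w)^2$. Next, $\pi^0+(w-w^1)=v-(\pi^1+w^1)$ is admissible. For almost every $y\in\frac12Y$, Lemma 3.3 therefore applies to $\xi=\pi^0(y)$ and the function $x\mapsto(w-w^1)(y,x/2)$. Integrating over $y$ and using the equivalence of norms on polynomials,
$$
J^{\rm r}_\sigma\lesssim\int_{Y/2}\mathcal G(\pi^0(y))\,dy\lesssim N_\sigma(w-w^1)^2\lesssim N_\sigma(w)^2 .
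$$
Summation over $\sigma$ proves the bound.

*Step 3: lifting $\pi^0$.* Expand $\pi^0=\sum_my^m\xi^m$ in monomials, and let $w^m(x)$ be the minimizer in Lemma 3.3 for $\xi^m$. With $w^0=\sum_my^mw^m$, the function $\pi^0+w^0$ is admissible. As $\kappa_K\ge1$, the $y$-derivatives of $w^0$ are controlled by the zero-order term. So $N_\sigma(w^0)^2\lesssim\sum_m\mathcal G(\xi^m)\lesssim J_\sigma^{\rm r}$. With $w_\sigma=w^0+w^1$ we conclude that
$$
\pi+w_\sigma\text{ is admissible},\qquad N_\sigma(w_\sigma)^2\lesssim J^{\rm f}_\sigma+J^{\rm r}_\sigma.\tag{3.6}
$$

*Step 4: gluing.* Let $\phi_\sigma$ be the product of the hat functions of the $d-1$ vertices of $\sigma$, and put $\psi_\sigma=\phi_\sigma/\sum_{\sigma'}\phi_{\sigma'}$. These functions form a partition of unity and are locally Lipschitz away from the subsimplices of dimension $d-3$. Moreover, $\psi_\sigma$ vanishes on every element and face that does not contain $\sigma$.

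On an element $K$ with barycentric coordinates $\phi_0,\dots,\phi_d$, the denominator is at least the product of the $d-1$ largest coordinates. The gradients of numerator and denominator are $\lesssim h_K^{-1}$ times the product of the $d-2$ largest. The $(d-1)$st largest coordinate is the third smallest, so
$$
|\nabla\psi_\sigma|\lesssim h_K^{-1}\sum_{i<j<l}(\phi_i+\phi_j+\phi_l)^{-1}.
$$
For $d=2$ the sum equals one. For $d\ge3$, extend $w\in H^1(K)$ from the reference simplex to $\mathbb R^d$ and apply Hardy's inequality in the three variables $\phi_i,\phi_j,\phi_l$. In either case
$$
\|w\nabla\psi_\sigma\|_K\lesssim\|\nabla w\|_K+h_K^{-1}\|w\|_K .
$$
This estimate involves a single element, so it is unaffected by the weights. It gives $N(\psi_\sigma w_\sigma)\lesssim N_\sigma(w_\sigma)$.

Each $\psi_\sigma(\pi+w_\sigma)$ is piecewise $H^1$, has no jumps and vanishes on $\Gamma$. Hence
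$$
v=\pi+\sum_\sigma\psi_\sigma w_\sigma=\sum_\sigma\psi_\sigma(\pi+w_\sigma)\in H^1_\Gamma,
$$
and (3.6) yields $N(v-\pi)^2\lesssim J(\pi)$. ∎

## 4. Error estimators for the residuals

Assume that $\mathcal T$ resolves the coefficients, $\Gamma_u$ and $\Gamma_p$. A bar denotes elementwise means, and $\Pi$ is the elementwise $L^2$ projection onto $\mathcal P_{\ell+1}(\mathcal T)$. Let $\|\cdot\|_{-1,K}$ be dual to $\|\nabla\cdot\|_K$ on $[H_0^1(K)]^d$. It is $\lesssim h_K\|\cdot\|_K$, and the two are equivalent on polynomials.

We use two facts on a single simplex. The first is Nečas' inequality (see Girault & Raviart, 1986),
$$
\|\phi-\bar\phi\|_K\simeq\|\nabla\phi\|_{-1,K},\qquad\phi\in L^2(K).\tag{4.1}
$$
Equivalently, the divergence has a bounded right inverse from functions with mean zero to $[H_0^1(K)]^d$. The second is
$$
\min_{q\in\mathcal P_{\ell+1}(K)}h_K\|\mathbf r-\nabla q\|_K\lesssim\inf_{\phi\in L^2(K)}\|\mathbf r-\nabla\phi\|_{-1,K},\qquad\mathbf r\in[\mathcal P_\ell(K)]^d.\tag{4.2}
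$$
On the reference simplex both sides of (4.2) are seminorms on a finite-dimensional space, and both vanish exactly on the curl-free fields. The covariant transformation carries the inequality to $K$.

### 4.1 The momentum residual

A *polynomial functional* on $V$ has the form
$$
R(\mathbf v)=\sum_K(\mathbf r_K,\mathbf v)_K+\sum_{F\not\subset\Gamma_u}(\mathbf j_F,\mathbf v)_F
$$
with polynomials $\mathbf r_K,\mathbf j_F$ of degree at most $\ell+1$. We extend $R$ to piecewise $H^1$ fields by taking the trace on $F$ from a neighbour with the largest shear modulus, whose value we call $\mu_F$.

Let $N_\mu$ and $J_\mu$ be the forms of Section 3 for $A_K=\mu_K$, $\kappa_K=1$ and $\Gamma=\Gamma_u$, applied componentwise. Let $\mathcal{RM}$ be the space of piecewise rigid motions, on which $J_\mu$ is definite. Define
$$
\eta_{\rm loc}(R)^2=\sum_K\frac{h_K^2}{\mu_K}\|\mathbf r_K\|_K^2+\sum_{F\not\subset\Gamma_u}\frac{h_F}{\mu_F}\|\mathbf j_F\|_F^2,\qquad
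\eta_\mu(R)^2=\eta_{\rm loc}(R)^2+\max_{\boldsymbol\xi\in\mathcal{RM}\setminus\{0\}}\frac{R(\boldsymbol\xi)^2}{J_\mu(\boldsymbol\xi)} .
$$
Write $\|\mathbf v\|_\mu^2=\sum_K2\mu_K\|\varepsilon(\mathbf v)\|_K^2$, and let $\|\cdot\|_{\mu'}$ be the dual norm on $V'$.

**Lemma 4.1.** *For every polynomial functional, $\eta_\mu(R)\simeq\|R\|_{\mu'}$.*

*Proof.* The trace inequality gives $|R(\mathbf v)|\lesssim\eta_{\rm loc}(R)N_\mu(\mathbf v)$ for piecewise $H^1$ fields.

Let $\mathbf v\in V$. Korn's inequality on each element provides $\boldsymbol\xi\in\mathcal{RM}$ with $N_\mu(\mathbf v-\boldsymbol\xi)\lesssim\|\mathbf v\|_\mu$. Theorem 3.1 then gives $J_\mu(\boldsymbol\xi)\lesssim\|\mathbf v\|_\mu^2$. Hence $R(\mathbf v)=R(\mathbf v-\boldsymbol\xi)+R(\boldsymbol\xi)\lesssim\eta_\mu(R)\|\mathbf v\|_\mu$.

For the converse, test with $\sum_Kh_K^2\mu_K^{-1}\mathbf r_Kb_K$ and then with $\sum_Fh_F\mu_F^{-1}\mathbf j_Fb_F$. Here $b_K$, $b_F$ are the usual bubbles and $\mathbf j_F$ is extended polynomially. This gives $\eta_{\rm loc}(R)\lesssim\|R\|_{\mu'}$ as in Bernardi & Verfürth (2000), using only that $\mu_K\le\mu_F$ for the neighbours of $F$.

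Given $\boldsymbol\xi\in\mathcal{RM}$, Theorem 3.1 provides $\mathbf v\in V$ with $N_\mu(\mathbf v-\boldsymbol\xi)^2\lesssim J_\mu(\boldsymbol\xi)$. As $\|\mathbf v\|_\mu=\|\mathbf v-\boldsymbol\xi\|_\mu$, we obtain
$$
R(\boldsymbol\xi)=R(\mathbf v)-R(\mathbf v-\boldsymbol\xi)\lesssim\|R\|_{\mu'}J_\mu(\boldsymbol\xi)^{1/2}.\qquad∎
$$

We now include $\lambda$. For $\phi\in L^2(\Omega)$ put $D\phi(\mathbf v)=(\phi,\operatorname{div}\mathbf v)$. If $\phi\in\mathcal P_{\ell+1}(\mathcal T)$, integration by parts shows that $D\phi$ is a polynomial functional. Let $R$ have $\mathbf r_K$ of degree at most $\ell$, and let $\phi^*\in\mathcal P_{\ell+1}(\mathcal T)$ minimize on each element
$$
h_K^2\mu_K^{-1}\|\mathbf r_K+\nabla\phi^*\|_K^2+\lambda_K^{-1}\|\phi^*\|_K^2.\tag{4.3}
$$
It has mean zero on each element. Define
$$
\eta_V(R)^2=\min_{\zeta\in\mathcal P_0(\mathcal T)}\Big\{\eta_\mu\big(R-D(\phi^*+\zeta)\big)^2+\|\lambda^{-1/2}(\phi^*+\zeta)\|^2\Big\}.
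$$

**Lemma 4.2.** *For such $R$, $\eta_V(R)\simeq\|R\|_{V'}$.*

*Proof.* We have
$$
\|R\|_{V'}^2=\min_{\phi\in L^2(\Omega)}\big\{\|R-D\phi\|_{\mu'}^2+\|\lambda^{-1/2}\phi\|^2\big\}.\tag{4.4}
$$
Indeed, "$\le$" is the Cauchy–Schwarz inequality, and equality holds for $\phi=\lambda\operatorname{div}\mathbf u_R$, where $\mathbf u_R$ is the Riesz representative of $R$. Together with Lemma 4.1 this gives $\|R\|_{V'}\lesssim\eta_V(R)$.

Let $\phi$ be optimal in (4.4) and set
$$
\Phi_K^2=\mu_K^{-1}\|\mathbf r_K+\nabla\phi\|_{-1,K}^2+\lambda_K^{-1}\|\phi\|_K^2 .
$$
Testing with fields that vanish on all faces shows $\sum_K\Phi_K^2\lesssim\|R\|_{V'}^2$.

By (4.2) there is $q\in\mathcal P_{\ell+1}(K)$ with $h_K\|\mathbf r_K+\nabla q\|_K\lesssim\|\mathbf r_K+\nabla\phi\|_{-1,K}$. Then (4.1) gives
$$
\|\phi-\Pi\phi\|_K\lesssim\|\nabla(\phi-q)\|_{-1,K}\lesssim\|\mathbf r_K+\nabla\phi\|_{-1,K},
$$
and hence $h_K\|\mathbf r_K+\nabla\Pi\phi\|_K\lesssim\|\mathbf r_K+\nabla\phi\|_{-1,K}$. Comparison with $\Pi\phi$ shows that the minimum in (4.3) is $\lesssim\Phi_K^2$.

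Put $\zeta=\bar\phi$ and $\psi=\phi-\zeta-\phi^*$. By (4.1),
$$
\mu_K^{-1}\|\psi\|_K^2\lesssim\mu_K^{-1}\|(\mathbf r_K+\nabla\phi)-(\mathbf r_K+\nabla\phi^*)\|_{-1,K}^2\lesssim\Phi_K^2 .
$$
Also $\lambda_K^{-1}\|\phi^*+\zeta\|_K^2\lesssim\Phi_K^2$. Finally $R-D(\phi^*+\zeta)=(R-D\phi)+D\psi$ and $\|D\psi\|_{\mu'}\lesssim\|\mu^{-1/2}\psi\|$. Lemma 4.1 now gives $\eta_V(R)\lesssim\|R\|_{V'}$. ∎

### 4.2 The mass residual

Put
$$
c=\beta+\frac{\alpha^2}{\lambda+\mu},\qquad\|q\|_c=\|c^{1/2}q\|.
$$
This is the customary weight for the pressure, but it does not describe $\|\cdot\|_Q$ in a heterogeneous solid. For example, let $\alpha=\lambda=1$, let $\mu=1$ on an element $K$ in the interior of $\Omega$, and let $\mu=\Lambda$ elsewhere. As $\Lambda\to\infty$ and $\beta\to0$, the surrounding solid prevents $K$ from changing its volume. Then $\|1_K\|_Q\to0$, while $\|1_K\|_c$ stays bounded below.

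The next lemma shows that this effect is confined to the element means. For $\xi\in\mathcal P_0(\mathcal T)$ and $y\in L^2(\Omega)$ define
$$
m(\xi)=(\beta\xi,\xi)+\eta_V\big(D(\alpha\xi)\big)^2,\qquad
\eta_Q(y)^2=\|c^{-1/2}(y-\bar y)\|^2+\max_{\xi\in\mathcal P_0(\mathcal T)\setminus\{0\}}\frac{(y,\xi)^2}{m(\xi)} .
$$

**Lemma 4.3.** *For all $q,y\in L^2(\Omega)$,*
$$
\|q\|_Q\lesssim\|q\|_c,\qquad\|q\|_Q^2\simeq\|q-\bar q\|_c^2+m(\bar q),\qquad\eta_Q(y)\simeq\|y\|_{Q'}.\tag{4.5}
$$

*Proof.* The first estimate follows from $\|(\lambda+\mu)^{1/2}\operatorname{div}\mathbf v\|\lesssim\|\mathbf v\|_a$. In particular $c>0$.

By (4.1) there is $\mathbf v\in V$, vanishing on all faces, with $\operatorname{div}\mathbf v=\alpha(q-\bar q)/(\lambda+\mu)$ and
$$
\|\mathbf v\|_a^2\lesssim\|\alpha(\lambda+\mu)^{-1/2}(q-\bar q)\|^2=b(\mathbf v,q)\le\|\mathbf v\|_a\|Uq\|_a .
$$
Hence $\|q-\bar q\|_c\lesssim\|q\|_Q$. With the first estimate and the triangle inequality this gives $\|q\|_Q\simeq\|q-\bar q\|_c+\|\bar q\|_Q$.

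Since $\|U\xi\|_a=\|D(\alpha\xi)\|_{V'}$, Lemma 4.2 gives $\|\xi\|_Q^2\simeq m(\xi)$ on $\mathcal P_0(\mathcal T)$. This proves the second estimate. The third follows by duality, because $(y,q)=(y-\bar y,q-\bar q)+(y,\bar q)$. ∎

### 4.3 The Darcy residual

Let $N$ and $J$ be the forms of Section 3 for
$$
A_K=Tk_K,\qquad\kappa_K=\big(1+c_Kh_K^2/A_K\big)^{1/2},\qquad\Gamma=\Gamma_p .
$$
Thus the zero-order weight in $N^2$ is $c_K+A_Kh_K^{-2}$. Consider the functional
$$
R(\mathbf z)=(\mathbf G,\mathbf z)+(\pi,\operatorname{div}\mathbf z),\qquad\mathbf G\in[\mathcal P_\ell(\mathcal T)]^d,\quad\pi\in\mathcal P_\ell(\mathcal T).
$$
Let $\pi^*\in\mathcal P_{\ell+1}(\mathcal T)$ minimize on each element
$$
\eta_K^2=A_K\|\mathbf G-\nabla\pi^*\|_K^2+c_K\|\pi-\pi^*\|_K^2,
$$
and define
$$
\eta_W(R)^2=\sum_K\eta_K^2+\min_{\xi\in\mathcal P_0(\mathcal T)}\big\{J(\pi^*+\xi)+m(\xi)\big\}.
$$

**Lemma 4.4.** *For such $R$, $\eta_W(R)\simeq\|R\|_{W'}$.*

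*Proof.* By the definition of $W$, the set $\{(\mathbf z,\operatorname{div}\mathbf z):\mathbf z\in W\}$ is the annihilator in $[L^2]^d\times L^2$ of the closed subspace $\{(\nabla q,q):q\in H^1_{\Gamma_p}\}$. The norm of a functional restricted to this annihilator is its distance from that subspace. Thus
$$
\|R\|_{W'}^2=\min_{q\in H^1_{\Gamma_p}}\big\{\|A^{1/2}(\mathbf G-\nabla q)\|^2+\|\pi-q\|_Q^2\big\}.\tag{4.6}
$$

Given $\xi$, Theorem 3.1 provides $q\in H^1_{\Gamma_p}$ with $N(q-\pi^*-\xi)^2\lesssim J(\pi^*+\xi)$. Insert this $q$ in (4.6) and write $\pi-q=(\pi-\pi^*)-\xi-(q-\pi^*-\xi)$. By (4.5) we obtain $\|R\|_{W'}\lesssim\eta_W(R)$.

For the converse, let $q$ be optimal in (4.6) and put $q'=\Pi q+\overline{\pi-q}$. Then
$$
\|\pi-q'\|_K\le\|\pi-q-\overline{\pi-q}\|_K .
$$
By (4.2) there is $q''\in\mathcal P_{\ell+1}(K)$ with $\|\mathbf G-\nabla q''\|_K\lesssim\|\mathbf G-\nabla q\|_K$. Since $\|\nabla\Pi v\|_K\lesssim\|\nabla v\|_K$,
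$$
\|\mathbf G-\nabla q'\|_K\le\|\mathbf G-\nabla q''\|_K+\|\nabla\Pi(q''-q)\|_K\lesssim\|\mathbf G-\nabla q\|_K .
$$
Comparing $\pi^*$ with $q'$ and using (4.5) gives $\sum_K\eta_K^2\lesssim\|R\|_{W'}^2$. By the triangle inequality,
$$
\sum_KA_K\|\nabla(q-\pi^*)\|_K^2+\|q-\pi^*\|_Q^2\lesssim\|R\|_{W'}^2 .
$$
Take $\xi=\overline{q-\pi^*}$. Poincaré's inequality on each element and (4.5) yield
$$
N(q-\pi^*-\xi)^2+m(\xi)\lesssim\|R\|_{W'}^2 .
$$
By Theorem 3.1, $J(\pi^*+\xi)\lesssim N(q-\pi^*-\xi)^2$, which completes the proof. ∎

**Remark 4.5.** The squares of $\eta_V$, $\eta_Q$ and $\eta_W$ are quadratic forms in their arguments. Write each quotient as $\max_x\{2R(x)-J(x)\}$, with the respective linear form $R$ and quadratic form $J$. Each estimator is then the stationary value of a quadratic function of at most one rigid motion $\boldsymbol\xi$ and two constants $\zeta,\xi$ per element. Only elements that share a ridge are coupled. So each estimator costs one sparse symmetric solve, whose size does not depend on the coefficients or on $\ell$.

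## 5. Fully discrete method

Let $0=t_0<\dots<t_{N_T}=T$ and $I_n=(t_{n-1},t_n)$. We consider any approximation
$$
(\mathbf u_h,p_h,\mathbf w_h)\in H^1(0,T;V\times Q\times W)
$$
that is, for $t\in I_n$, piecewise polynomial of degree at most $\ell$ on a mesh $\mathcal T^n$. The meshes are as in Section 4 and uniformly shape regular.

The standard example is the backward Euler mixed method. It finds $(\mathbf u_h^n,p_h^n,\mathbf w_h^n)$ in finite element spaces $V_h^n\times Q_h^n\times W_h^n$ such that, for all test functions in these spaces,
$$
\begin{aligned}
a(\mathbf u_h^n,\mathbf v)-b(\mathbf v,p_h^n)&=\langle\mathbf f(t_n),\mathbf v\rangle,\\
(\beta\delta_tp_h^n,q)+b(\delta_t\mathbf u_h^n,q)+(\operatorname{div}\mathbf w_h^n,q)&=(g^n,q),\\
e(\mathbf w_h^n,\mathbf z)-(p_h^n,\operatorname{div}\mathbf z)&=0.
\end{aligned}\tag{5.1}
$$
Here $\delta_t$ is the backward difference quotient and $g^n$ approximates $g$ on $I_n$. We interpolate linearly in time and let $\mathcal T^n$ be the common refinement of the meshes used at $t_{n-1}$ and $t_n$. For bisection meshes it is conforming and shape regular, however different the two meshes are. The equations (5.1) are not used below, so inexact solves and splitting schemes are covered as well.

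Let $\mathbf f_h'$ and $g_h$ be square-integrable approximations of $\partial_t\mathbf f$ and $g$ that are piecewise polynomials of degree at most $\ell$ on $\mathcal T^n$ for $t\in I_n$. Define the residuals
$$
\begin{aligned}
S_1(\mathbf v)&=(\mathbf f'_h,\mathbf v)-a(\partial_t\mathbf u_h,\mathbf v)+b(\mathbf v,\partial_tp_h),\\
S_2&=g_h-\beta\partial_tp_h-\alpha\operatorname{div}\partial_t\mathbf u_h-\operatorname{div}\mathbf w_h,\\
S_3(\mathbf z)&=-(k^{-1}\partial_t\mathbf w_h,\mathbf z)+(\partial_tp_h,\operatorname{div}\mathbf z).
\end{aligned}
$$
After elementwise integration by parts, $S_1$ is a polynomial functional. With the estimators of Section 4 on $\mathcal T^n$, set for $t\in I_n$
$$
\eta^2=\eta_V(S_1)^2+\eta_Q(S_2)^2+\eta_W(S_3)^2,\qquad
\operatorname{osc}^2=\|\partial_t\mathbf f-\mathbf f_h'\|_{V'}^2+\|g-g_h\|_{Q'}^2 .
$$
The error is $E=(\mathbf u-\mathbf u_h,\ p-p_h,\ \mathbf w-\mathbf w_h)$.

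**Theorem 5.1.** *There is a constant $C_{\rm rel}$, depending only on $d$, $\ell$ and the shape regularity, such that for all $0<t\le T$*
$$
\sup_{s\le t}|\!|\!|E(s)|\!|\!|^2+\int_0^t\|E\|_X^2\le C_{\rm rel}\Big(|\!|\!|E(0)|\!|\!|^2+\int_0^t\big(\eta^2+\operatorname{osc}^2\big)\Big).
$$

*Proof.* Differentiate the first and third equations of (2.2) in time. The functionals that Lemma 2.1 associates with $E$ are
$$
F_1=S_1+\partial_t\mathbf f-\mathbf f_h',\qquad F_2=S_2+g-g_h,\qquad F_3=S_3.\tag{5.2}
$$
Lemmas 4.2, 4.3 and 4.4 give $\mathcal F\lesssim\eta+\operatorname{osc}$. Insert this in (2.3). ∎

**Remark 5.2.** For (5.1) with $\mathbf f_h'$ and $g_h$ constant in time on $I_n$, the residuals $S_1,S_3$ are constant and $S_2$ is affine. The integral of $\eta^2$ over $I_n$ is then obtained exactly from four sparse solves.

If instead $\partial_t\mathbf f\in L^2$ and $\mathbf f_h',g_h$ are the elementwise $L^2$ projections at each time, Korn's inequality and (4.5) give the explicit bound
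$$
\operatorname{osc}^2\lesssim\sum_{K\in\mathcal T^n}\Big(\frac{h_K^2}{\mu_K}\|\partial_t\mathbf f-\mathbf f_h'\|_K^2+\frac1{c_K}\|g-g_h\|_K^2\Big).
$$

## 6. Lower bound

The lower bound holds at almost every time, and therefore on each time step.

**Theorem 6.1.** *There is a constant $C_{\rm eff}$, depending only on $d$, $\ell$ and the shape regularity, such that for almost every $t\in(0,T)$*
$$
\eta(t)^2\le C_{\rm eff}\big(\|E(t)\|_X^2+\operatorname{osc}(t)^2\big).
$$

*Proof.* By Lemmas 4.2, 4.3, 4.4 and (5.2), we have $\eta\lesssim\mathcal F+\operatorname{osc}$. Lemma 2.1 gives $\mathcal F\lesssim\|E\|_X$. ∎

Since $\eta^2$ is a computable quadratic function of the approximation, it also defines a method. No compatibility between the discrete spaces is needed.

**Corollary 6.2.** *Let $\mathcal X_h$ be a finite-dimensional affine family of approximations as in Section 5, with common meshes and initial values. The error $E$ of any minimizer of $\int_0^T\eta^2$ over $\mathcal X_h$ satisfies*
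$$
\sup_{s\le T}|\!|\!|E(s)|\!|\!|^2+\int_0^T\|E\|_X^2\lesssim|\!|\!|E(0)|\!|\!|^2+\min_{x_h\in\mathcal X_h}\int_0^T\|(\mathbf u,p,\mathbf w)-x_h\|_X^2+\int_0^T\operatorname{osc}^2 .
$$

*Proof.* Apply Theorem 5.1 to the minimizer and Theorem 6.1 to $x_h$. ∎

**Remark 6.3.** Suppose only that $\mathbf f\in L^2(0,T;V')$, $g\in L^1(0,T;Q)$, and that the initial fluid content $m_0=(\beta p+\alpha\operatorname{div}\mathbf u)(0)$ lies in $L^2(\Omega)$. This is close to the setting of Kreuzer & Zanotti (2024) and includes Terzaghi's problem. The weak solution is defined by requiring its time primitive to solve (2.2) with zero initial values and loads $\int_0^t\mathbf f$ and $m_0+\int_0^tg$.

Theorems 5.1 and 6.1 apply to this primitive and the primitive of the approximation, with $\mathcal T^n$ a shape-regular common refinement of the meshes used up to $t_n$. They give two-sided bounds, with the same constants, for
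$$
\int_0^T\Big(\|E_u\|_a^2+\|E_p\|_Q^2+\Big\|\int_0^tE_w\Big\|_W^2+\|E_w\|_{W'}^2\Big)\,dt .
$$

Finally, take $\alpha=0$, $\mathbf f=0$ and $\mathbf u_h=0$. Then (2.2) is the mixed form of the heat equation $\beta\partial_tp-\operatorname{div}(k\nabla p)=g$. In this case $c=\beta$, $\|q\|_Q=\|\beta^{1/2}q\|$ and $m(\xi)=\|\beta^{1/2}\xi\|^2$.

**Corollary 6.4.** *For the heat equation with arbitrary piecewise constant $\beta,k>0$, Theorems 5.1 and 6.1 hold with*
$$
\eta^2=\|\beta^{-1/2}(g_h-\beta\partial_tp_h-\operatorname{div}\mathbf w_h)\|^2+\sum_K\eta_K^2+\min_{\xi\in\mathcal P_0(\mathcal T^n)}\big\{J(\pi^*+\xi)+\|\beta^{1/2}\xi\|^2\big\},
$$
*where $\eta_K$ and $\pi^*$ are those of Section 4.3 for $\mathbf G=-k^{-1}\partial_t\mathbf w_h$ and $\pi=\partial_tp_h$.*

The matrix of this minimization is a weighted graph Laplacian plus a positive diagonal. Nearly linear time solvers exist for this class (Spielman & Teng, 2014).

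## 7. Conclusion

We have obtained a two-sided a posteriori error estimate for the three-field Biot model whose constants are independent of the values and the arrangement of all five material coefficients. By norm equivalence it extends to piecewise constant permeability tensors, with constants that then depend on the largest condition number of a single tensor but still not on the jumps.

The estimator requires sparse global solves, and its lower bound is local in time but not in space. We have not analysed an adaptive algorithm based on it, and the size of the constants in computations remains to be tested.
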